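# Non-Regular Context-Free Languages with No Common Non-Regular Image

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language dominates its images under rational transductions. We ask whether any two non-regular context-free languages dominate a common non-regular language, and show that the answer is no. The three languages $\{a^nb^m \mid n<m\}$, $\{a^nb^m \mid n>m\}$ and $\{a^nb^m \mid n\neq m\}$ generate cones that pairwise intersect in the regular languages. This remains true when the cones are also closed under intersection and substitution. For deterministic context-free languages, three is the largest possible number of such languages.

Without determinism there is no bound. We give infinitely many explicit one-counter languages with the same property, and for these it also holds under truth-table reductions by Mealy machines. Consequently, only the regular languages reduce to every non-regular context-free language. This answers a question of Jančar and Šíma.

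## 1 Introduction

A language $L$ *dominates* a language $K$ if $K=\tau(L)$ for some rational transduction $\tau$. The languages dominated by $L$ form the *cone*, or *full trio*, generated by $L$. Every nonempty language dominates all regular languages. We are interested in what lies immediately above them:

> Given two non-regular context-free languages, must there be a non-regular language that both of them dominate?

A positive answer would mean that any finitely many non-regular context-free languages have a shared cause of non-regularity, which finite transducers can expose.

**Small cones.** The question belongs to the study of the smallest context-free cones, begun in the 1970s by Berstel and Boasson (1974) and Autebert et al. (1979, 1980). We attribute it to the problem list of Autebert et al. (1979), although we have not been able to check its exact wording there. We know of no earlier answer.

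The known results concern domination itself. The three languages in the abstract are pairwise incomparable (see Berstel, 1979). There are infinite descending chains of context-free cones (Berstel and Boasson, 1974). No bounded context-free language generates a minimal non-regular cone (Kortelainen and Salmi, 2011). None of these facts excludes a common non-regular lower bound, since such a bound need not be a bounded language. For instance, the language of Goldstine (1972) is non-regular although its intersections with bounded regular languages are all regular.

**Simplest languages.** Jančar and Šíma (2021) returned to the subject with a different reducibility, namely truth-table reductions by Mealy machines. They proved that $\{0^n1^n\mid n\ge 1\}$ reduces to every non-regular *deterministic* context-free language. They call a language *CFL′-simple* if it reduces to every non-regular context-free language, and they leave open whether $\{0^n1^n\mid n\ge 1\}$ is CFL′-simple.

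**Our contribution.** We answer both questions in the negative.

- The cones of the comparisons $n<m$, $n>m$ and $n\ne m$ pairwise share only the regular languages.
- Among any four non-regular deterministic context-free languages, two do have a common non-regular image.
- There are infinitely many non-regular one-counter languages, no two of which have a common non-regular lower bound for either reducibility. In particular, no non-regular language at all is CFL′-simple.

The first and third statements survive closure under intersection and substitution. These operations are powerful: together with transductions, they produce every recursively enumerable language from $\{a^nb^n\mid n\ge0\}$ (Hartmanis and Hopcroft, 1970). Complementation cannot be added, because transductions and Boolean operations produce the whole arithmetical hierarchy from any non-regular language (Zetzsche et al., 2017).

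We do not settle the related conjecture that no context-free language generates a *minimal* non-regular cone.

**Origin of the tools.** The proofs are short and combine known ideas. Lemma 3.1 is an infinite form of a Ramsey theorem for zero-one matrices (Ding et al., 1996). The disjointness of our classes $\mathcal C_<$ and $\mathcal C_>$ outside the regular languages also follows from the regularity criterion of de Luca and Varricchio (1994). Ordering sets of configurations is a standard device for well-structured systems (see Czerwiński et al., 2018). Our class $\mathcal C_{\ne}$ adapts the model-theoretic notion of an equation (Pillay and Srour, 1984).

Languages of erroneous words go back to Hartmanis (1967) and Goldstine (1972), and were recently used by Maslic and Shallit (2026) to solve Bucher's problem. Letting only one of two approximations change at a time is the minimal pair method of Lachlan (1966) and Yates (1966), which Ladner (1975) brought to complexity theory.

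**Structure of the paper.** Section 2 fixes notation and states the results. Section 3 extracts one of four patterns from an arbitrary non-regular language. Section 4 uses these patterns to separate three classes of languages, and Section 5 treats deterministic languages. Section 6 constructs the infinite family.

## 2 Preliminaries and Main Results

We write $\mathbb N=\{0,1,2,\dots\}$, and $\mathrm{Reg}$ for the class of regular languages. The *quotient* of $K$ by a word $u$ is $u^{-1}K=\{v\mid uv\in K\}$. A language is regular if and only if it has finitely many quotients. Nondeterministic finite automata (NFAs) may have $\varepsilon$-transitions.

A *rational transduction* is a relation between words that is realized by a finite transducer. We assume that each transition reads at most one letter and writes at most one letter. The cone generated by $L$ is denoted $\mathcal T(L)$. If $L$ is nonempty, then $\mathcal T(L)$ contains $\mathrm{Reg}$ and is closed under finite unions.

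A *substitution* $\sigma$ assigns a language $\sigma(a)$ to each letter $a$. It extends to words by concatenation and to languages by union. A class is closed under substitution if it contains $\sigma(L)$ whenever it contains $L$ and every $\sigma(a)$.

**Definition 2.1.** A class of languages is *closed* if it is closed under rational transductions, intersection and substitution. The *hull* $\mathcal H(L)$ is the least closed class containing $L$. Two non-regular languages $L$ and $L'$ are *independent* if $\mathcal H(L)\cap\mathcal H(L')=\mathrm{Reg}$.

Union, concatenation and star are substitutions into regular languages. Hence, for nonempty $L$, the hull includes the full AFL generated by $L$, as well as $\mathcal T(L)$.

### 2.1 Deterministic Languages

For a binary relation $\theta$ on $\mathbb N$, let
$$S_\theta=\{a^nb^m\mid n\mathrel\theta m\}.$$
The languages $S_<$, $S_>$ and $S_{\ne}$ are non-regular, and each is accepted by a deterministic one-counter automaton.

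**Theorem 2.2.** *The languages $S_<$, $S_>$ and $S_{\ne}$ are pairwise independent.*

We prove this in Section 4. The next statement, which we deduce from a lemma of Jančar and Šíma in Section 5, shows that the number three is optimal.

**Theorem 2.3.** *Every non-regular deterministic context-free language dominates one of $S_<$, $S_>$ and $S_{\ne}$. Hence the largest size of a family of pairwise independent deterministic context-free languages is exactly three.*

### 2.2 Nondeterministic Languages

A *truth-table Mealy reduction* is a deterministic finite-state transducer $M$ in which every state $r$ carries words $z_{r,1},\dots,z_{r,m_r}$ and a Boolean function $f_r$ of $m_r$ arguments. Given an oracle language $L$, it defines a language $M^L$ as follows. Suppose that on input $w$ the machine writes $\lambda(w)$ and ends in state $r$. Then $w\in M^L$ if $f_r$ returns true on the answers to the queries
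$$\lambda(w)z_{r,1}\in L,\quad\dots,\quad\lambda(w)z_{r,m_r}\in L.$$
Inputs on which $M$ has no run are rejected. We write $K\le_{tt}L$ if $K=M^L$ for some $M$. This relation is reflexive, and every regular language reduces to every language.

By the theorem of Jančar and Šíma, the three languages of Theorem 2.2 do have a common non-regular lower bound for $\le_{tt}$. Other examples are therefore needed for this reducibility.

**Theorem 2.4.** *There are non-regular languages $L_1,L_2,\dots$ in $\mathcal T(S_{\ne})$ with the following property. Let $k\ne k'$, $H\in\mathcal H(L_k)$ and $H'\in\mathcal H(L_{k'})$. Then every language $K$ with $K\le_{tt}H$ and $K\le_{tt}H'$ is regular. In particular, the $L_k$ are pairwise independent.*

All members of $\mathcal T(S_{\ne})$ are accepted by one-counter automata whose counter makes a single turn, so the $L_k$ are linear context-free.

**Corollary 2.5.**

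1. *The CFL′-simple languages are exactly the regular languages.*
2. *There is no finite set $\mathcal B$ of non-regular languages such that every non-regular context-free language dominates a member of $\mathcal B$. The same holds with $\le_{tt}$ in place of domination.*

**Proof.** A CFL′-simple language reduces to both $L_1$ and $L_2$, so it is regular. The converse is immediate. If a finite set $\mathcal B$ as in (2) existed, one of its members would lie below two different languages $L_k$. ∎

## 3 Patterns

Let $\theta$ be one of $=$, $\ne$, $<$ and $>$. A language $K$ *contains the pattern* $\theta$ if there are sequences of words $(u_i)_{i\in\mathbb N}$ and $(v_j)_{j\in\mathbb N}$ such that, for all $i$ and $j$,
$$u_iv_j\in K\iff i\mathrel\theta j .$$

**Lemma 3.1.** *A language is non-regular if and only if it contains one of the four patterns.*

**Proof.** In each of the four patterns the quotients $u_i^{-1}K$ are pairwise distinct. So a language containing a pattern is not regular.

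Conversely, let $K$ be non-regular, and let $\chi$ be its characteristic function. Choose an infinite set $X_0$ of words with pairwise distinct quotients. Given an infinite set $X_n\subseteq X_0$, choose a word $v_n$ such that the map $u\mapsto\chi(uv_n)$ takes both values on $X_n$. This splits $X_n$ into two nonempty parts. Let $X_{n+1}$ be an infinite one, and choose $u_n$ in the other. Since $u_i\in X_{j+1}$ whenever $i>j$, we have
$$\chi(u_iv_j)\ne\chi(u_jv_j)\qquad\text{for all } i>j.$$

This property is preserved when we pass to a subsequence of the pairs $(u_i,v_i)$. We may thus assume that $\chi(u_iv_i)$ has a constant value $d$. By Ramsey's theorem, we may also assume that $\chi(u_iv_j)$ has a constant value $e$ for $i<j$. For $i>j$ the value is then $1-d$.

The cases $(d,e)=(1,0)$, $(0,1)$ and $(0,0)$ are the patterns $=$, $\ne$ and $>$, respectively. In the case $(1,1)$ we have $u_iv_j\in K$ if and only if $i\le j$. Replacing each $u_i$ by $u_{i+1}$ then gives the pattern $<$. ∎

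To control patterns throughout a hull, we describe all three operations in the same way.

**Lemma 3.2.** *Let $K$ be obtained from members of a class $\mathcal C$ by one rational transduction, intersection or substitution. Then there are a finite set $Q$, languages $N_q,N'_q\in\mathcal C$ for $q\in Q$, and sets $P_q(u)$ and $R_q(v)$ of pairs of words, such that for all words $u$ and $v$,*
$$uv\in K\iff \exists q\in Q\ \ \exists (x,x')\in P_q(u)\ \ \exists (y,y')\in R_q(v):\quad xy\in N_q\ \text{ and }\ x'y'\in N'_q. \tag{3.1}$$

**Proof.** Suppose that $K=\tau(L)$. Let $Q$ be the state set of a transducer for $\tau$, and put $N_q=N'_q=L$. Let $P_q(u)$ consist of the pairs $(x,x)$ such that some path from an initial state to $q$ reads $x$ and writes $u$. Let $R_q(v)$ consist of the pairs $(y,y)$ such that some path from $q$ to a final state reads $y$ and writes $v$. Each transition writes at most one letter, so a run writing $uv$ can be cut just after $u$. This gives (3.1).

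Suppose that $K=L\cap L'$. Take a single index $q$, with $N_q=L$, $N'_q=L'$, $P_q(u)=\{(u,u)\}$ and $R_q(v)=\{(v,v)\}$.

Finally, suppose that $K=\sigma(L)$ with $L\subseteq A^*$. Take $Q=A\cup\{\bot\}$. The index $\bot$ covers the case where the cut between $u$ and $v$ falls at a boundary of the substituted words. For this index, put $N_\bot=N'_\bot=L$ and
$$P_\bot(u)=\{(x,x)\mid u\in\sigma(x)\},\qquad R_\bot(v)=\{(y,y)\mid v\in\sigma(y)\}.$$
An index $a\in A$ covers the case where the cut falls inside a word substituted for $a$. For this index, put $N_a=L$, $N'_a=\sigma(a)$ and
$$P_a(u)=\{(xa,x')\mid u\in\sigma(x)\,x'\},\qquad R_a(v)=\{(y,y')\mid v\in y'\,\sigma(y)\}.$$
Every factorization witnessing $uv\in\sigma(L)$ falls under one of these cases. Conversely, each case yields such a factorization. ∎

The sets $P_q(u)$ and $R_q(v)$ may be infinite. We will only use that $Q$ is finite, that $P_q(u)$ does not depend on $v$, and that $R_q(v)$ does not depend on $u$.

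## 4 Three Closed Classes

For each $\theta\in\{\ne,>,<\}$ we now define a closed class $\mathcal C_\theta$ that contains $S_\theta$ and whose members contain no pattern other than $\theta$.

### 4.1 The Pattern $\ne$

A *triangle* in $K$ is a pair of infinite sequences $(u_i)$ and $(v_i)$ such that $u_iv_i\in K$ for all $i$, and one of the following holds:

- $u_iv_j\notin K$ for all $i<j$ (an *upper* triangle);
- $u_iv_j\notin K$ for all $i>j$ (a *lower* triangle).

Let $\mathcal C_{\ne}$ be the class of languages without a triangle.

**Lemma 4.1.** *The class $\mathcal C_{\ne}$ is closed and contains $S_{\ne}$. Its members contain none of the patterns $=$, $<$ and $>$.*

**Proof.** The pattern $=$ is itself a triangle. The pattern $>$ becomes an upper triangle when each $u_i$ is replaced by $u_{i+1}$. The pattern $<$ becomes a lower triangle when each $v_j$ is replaced by $v_{j+1}$. This proves the last assertion.

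For closure, let $K$ satisfy (3.1) with all $N_q$ and $N'_q$ in $\mathcal C_{\ne}$. Suppose that $(u_i),(v_i)$ is an upper triangle in $K$. For each $i$, choose witnesses $q_i$, $(x_i,x'_i)$ and $(y_i,y'_i)$ for $u_iv_i\in K$. After passing to a subsequence, all $q_i$ equal one index $q$. Thus
$$x_iy_i\in N_q\quad\text{and}\quad x'_iy'_i\in N'_q\qquad\text{for all } i.$$
For $i<j$ we have $u_iv_j\notin K$. By (3.1), this forces $x_iy_j\notin N_q$ or $x'_iy'_j\notin N'_q$. By Ramsey's theorem, the same alternative holds for all pairs $i<j$ from some infinite set of indices. So $N_q$ or $N'_q$ has an upper triangle, a contradiction. Lower triangles are excluded in the same way.

It remains to show that $S_{\ne}\in\mathcal C_{\ne}$. Let $h$ be a morphism from a free monoid to a group, and let $D_h=\{w\mid h(w)\ne1\}$. In an upper triangle for $D_h$ we would have
$$h(u_0v_1)=h(u_0v_2)=h(u_1v_2)=1.$$
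These equalities give $h(v_1)=h(v_2)$, and hence $h(u_1v_1)=1$, contradicting $u_1v_1\in D_h$. In a lower triangle, $h(u_1v_0)=h(u_2v_0)=h(u_2v_1)=1$ gives the same contradiction. So $D_h\in\mathcal C_{\ne}$.

Now let $h$ send $a$ to a generator of an infinite cyclic group and $b$ to its inverse. Then $S_{\ne}=D_h\cap a^*b^*$, which is an image of $D_h$ under a rational transduction. ∎

### 4.2 The Patterns $>$ and $<$

For a language $K$, define a quasi-order on words by
$$u\sqsubseteq_Ku'\iff u^{-1}K\subseteq u'^{-1}K.$$
Since (3.1) involves infinite sets of words, we work with *better quasi-orders* (BQOs). We need only the following standard facts about them (Nash-Williams, 1965; see Pequignot, 2017, for an exposition).

- **(B1)** Every infinite sequence $(p_i)$ in a BQO has indices $i<j$ with $p_i\le p_j$.
- **(B2)** Well-orders are BQOs. Finite products of BQOs are BQOs, and so is any quasi-order covered by finitely many BQO subsets.
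- **(B3)** The subsets of a BQO form a BQO, where $X\le Y$ means that every element of $X$ lies below some element of $Y$.
- **(B4)** Let $f$ map a quasi-order $P$ into a BQO. If $f(p)\le f(p')$ implies $p\le p'$, then $P$ is a BQO.

Let $\mathcal C_>$ be the class of languages $K$ for which $\sqsubseteq_K$ is a BQO.

**Lemma 4.2.** *The class $\mathcal C_>$ is closed and contains $S_>$. Its members contain none of the patterns $=$, $\ne$ and $<$.*

**Proof.** Suppose that $K$ contains one of these three patterns, and let $i<j$. For the pattern $=$, the word $v_i$ lies in $u_i^{-1}K$ but not in $u_j^{-1}K$. For the patterns $\ne$ and $<$, the same is true of $v_j$. So $u_i\not\sqsubseteq_Ku_j$ for all $i<j$, and $K\notin\mathcal C_>$ by (B1).

For closure, let $K$ satisfy (3.1) with all $N_q$ and $N'_q$ in $\mathcal C_>$. For each $q$, order pairs of words by the product of $\sqsubseteq_{N_q}$ and $\sqsubseteq_{N'_q}$, and order sets of pairs as in (B3). By (B2) and (B3), the map
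$$f(u)=(P_q(u))_{q\in Q}$$
takes its values in a BQO.

Suppose that $f(u)\le f(\tilde u)$ and $uv\in K$. Choose witnesses $q$, $(x,x')$ and $(y,y')$ as in (3.1). There is a pair $(\tilde x,\tilde x')\in P_q(\tilde u)$ with $x\sqsubseteq_{N_q}\tilde x$ and $x'\sqsubseteq_{N'_q}\tilde x'$. Hence $\tilde xy\in N_q$ and $\tilde x'y'\in N'_q$, so $\tilde uv\in K$. We have shown that $f(u)\le f(\tilde u)$ implies $u\sqsubseteq_K\tilde u$. By (B4), $K\in\mathcal C_>$.

Finally, each quotient of $S_>$ has one of the forms
$$\{a^kb^m\mid n+k>m\}\quad(n\in\mathbb N)\qquad\text{or}\qquad\{b^m\mid m<n\}\quad(n\in\mathbb N).$$
Both families increase with $n$. The quotients are therefore covered by two well-ordered chains, and $S_>\in\mathcal C_>$ by (B2) and (B4). ∎

Let $\mathcal C_<$ be the class of reversals of members of $\mathcal C_>$.

**Lemma 4.3.** *The class $\mathcal C_<$ is closed and contains $S_<$. Its members contain none of the patterns $=$, $\ne$ and $>$.*

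**Proof.** Reversing all words turns a rational transduction, an intersection or a substitution into an operation of the same kind. So $\mathcal C_<$ is closed. The reversal of $S_<$ is $\{b^ma^n\mid m>n\}$, which is $S_>$ with its letters renamed. Reversal exchanges the roles of the two sequences in a pattern, so it swaps $<$ with $>$ and preserves $=$ and $\ne$. The claim now follows from Lemma 4.2. ∎

### 4.3 Independence

**Proposition 4.4.** *A language that belongs to two of the classes $\mathcal C_<$, $\mathcal C_>$ and $\mathcal C_{\ne}$ is regular.*

**Proof.** By Lemmas 4.1–4.3, such a language contains none of the four patterns. Apply Lemma 3.1. ∎

**Proof of Theorem 2.2.** Each $\mathcal C_\theta$ is closed and contains $S_\theta$, so $\mathrm{Reg}\subseteq\mathcal H(S_\theta)\subseteq\mathcal C_\theta$. The theorem follows from Proposition 4.4. ∎

The three classes reach well beyond the context-free languages, as the next consequence shows.

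**Corollary 4.5.** *Let $K$ be the coverability language of a labeled Petri net, with $\varepsilon$-labels allowed. Then $K$ is regular in each of the following cases:*

1. *the reversal of $K$ is also such a language;*
2. *$K$ is dominated by the complement of the word problem of a finitely generated group;*
3. *$K$ is dominated by the support of a rational series over a field.*

**Proof.** Map a word $u$ to the set of markings reachable by reading $u$. This is a subset of the BQO $\mathbb N^d$. A larger marking accepts every continuation that a smaller one accepts. Hence $K\in\mathcal C_>$ by (B3) and (B4).

In case (1), we also have $K\in\mathcal C_<$. In case (2), $K\in\mathcal C_{\ne}$ by the proof of Lemma 4.1. For case (3), a triangle in the support of a series would give arbitrarily large triangular submatrices of its Hankel matrix with nonzero diagonal. A rational series has finite Hankel rank, so its support lies in $\mathcal C_{\ne}$, and therefore so does $K$. In each case Proposition 4.4 applies. ∎

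## 5 Deterministic Languages

The following statement is contained in the main lemma of Section 3 of Jančar and Šíma (2021).

**Lemma 5.1** (Jančar and Šíma). *For every non-regular deterministic context-free language $L$, there are words $v,x,w,y,z$ and a relation $\theta\in\{=,\le,\ne,>\}$ such that, for all $n,m\in\mathbb N$,*
$$vx^nwy^mz\in L\iff n\mathrel\theta m .$$

**Proof of Theorem 2.3.** Let $L$ be non-regular and deterministic context-free, and apply Lemma 5.1. The rational transduction
$$\{(vx^nwy^mz,\ a^nb^m)\mid n,m\in\mathbb N\}$$
maps $L$ onto $S_\theta$. If $\theta$ is $\ne$ or $>$, we are done. In the two remaining cases $L$ dominates $S_<$, because $S_<=S_=\,b^+=S_{\le}\,b$.

Among four non-regular deterministic context-free languages, two therefore dominate the same one of $S_<$, $S_>$ and $S_{\ne}$. These two are not independent. Theorem 2.2 provides three languages that are. ∎

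## 6 Infinitely Many Independent Languages

Patterns cannot distinguish between non-regular members of $\mathcal T(S_{\ne})$, since they all contain the pattern $\ne$ and no other. To prove Theorem 2.4, we instead use the word lengths at which a language departs from its regular approximations.

### 6.1 The Languages

Let $A=\{a,b,c\}$. Put $t_0=1$ and $t_{n+1}=2^{t_n}$. For $m,n\ge1$, define
$$s(m)=a\,b\,a^2\,b\,a^4\,b\cdots a^{2^m}\,b\,c,\qquad w_n=s(t_0)\,s(t_1)\cdots s(t_{n-1}).$$
Each $w_n$ is a prefix of $w_{n+1}$, and the last run of $a$'s in $w_n$ has length $t_n$. Moreover, $|s(t_{n-1})|=2t_n+t_{n-1}+1\le3t_n$ and $t_{n+1}\ge2t_n$. Hence
$$t_n\le|w_n|\le6t_n. \tag{6.1}$$

For $k\ge1$, let
$$I_k=\{n\in\mathbb N\mid n\equiv2^k \pmod{2^{k+1}}\},\qquad L_k=A^*\setminus\{w_n\mid n\in I_k\}.$$
The sets $I_k$ are infinite and pairwise disjoint, and they consist of positive even numbers.

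**Lemma 6.1.** *Each $L_k$ is non-regular and belongs to $\mathcal T(S_{\ne})$.*

**Proof.** The complement of $L_k$ is infinite, and by (6.1) its set of lengths has unbounded gaps. So it is not regular.

Let $F_k$ be the regular set of words in $aba^2bc\,\bigl(ab(a^+b)^*c\bigr)^*$ whose number of $c$'s lies in $I_k$. In such a word, call the maximal runs of $a$'s *blocks*. Cutting after each $c$ divides the word into *segments*. By induction on the number of segments, a word of $F_k$ is one of the $w_n$ if and only if the following two conditions hold.

1. Within a segment, each block other than the first is twice as long as the preceding block.
2. Each segment other than the first has $i+1$ blocks, where $i$ is the length of the last block of the preceding segment.

Consider a transducer that writes an arbitrary word of $F_k$ and selects two consecutive blocks of one segment. It reads two $a$'s for each letter of the first block, one $b$ for each letter of the second, and nothing else. It maps $S_{\ne}$ onto the words of $F_k$ that violate condition 1.

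A second transducer selects two consecutive segments. It reads one $a$ for each letter of the last block of the first segment. It then reads one $b$ for each block of the second segment except its first block. It maps $S_{\ne}$ onto the words of $F_k$ that violate condition 2.

The language $L_k$ is the union of these two images and the regular set $A^*\setminus F_k$. ∎

### 6.2 Regular Approximations

Every member of $\mathcal H(L)$ has the form $\Phi(L)$, where $\Phi$ is an *expression* built from one variable by rational transductions, intersections and substitutions. Expressions are monotone with respect to inclusion. We say that two languages *agree up to* $\ell$ if they contain the same words of length at most $\ell$.

**Lemma 6.2.** *For every expression $\Phi$ there is a polynomial $p$ with the following properties. Let $R$ be accepted by an NFA with at most $s$ states, where $s\ge1$, and let $L\subseteq R$.*

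1. *The language $\Phi(R)$ is accepted by an NFA with at most $p(s)$ states.*
2. *If $L$ and $R$ agree up to $p(s)(\ell+1)$, then $\Phi(L)$ and $\Phi(R)$ agree up to $\ell$.*

**Proof.** We use induction on $\Phi$. Both assertions are preserved when $p$ is increased, so it suffices to find a polynomial for each of them. Since $\Phi(L)\subseteq\Phi(R)$, for (2) we only need to show that every word of $\Phi(R)$ of length at most $\ell$ lies in $\Phi(L)$.

For the variable, take $p(s)=s$. For an intersection, (1) follows from the product construction, and (2) follows directly from the induction hypothesis.

Let $\Phi=\tau(\Psi)$, where $\tau$ has a transducer with $r$ states and $\Psi$ has the polynomial $p_0$. The product of the transducer with an NFA for $\Psi(R)$ is an NFA for $\Phi(R)$ with at most $rp_0(s)$ states. A word of $\Phi(R)$ of length at most $\ell$ has an accepting run in this product with fewer than $rp_0(s)(\ell+1)$ transitions. It is thus an image of some $x\in\Psi(R)$ with
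$$|x|+1\le rp_0(s)(\ell+1).$$
By induction, $x\in\Psi(L)$ provided that $L$ and $R$ agree up to $rp_0(s)^2(\ell+1)$. So $p=rp_0^2$ will do.

Finally, let $\Phi$ substitute an expression $\Psi_a$ for each letter $a$ in $\Psi$. Choose one polynomial $p_0$ that works for $\Psi$ and for all the $\Psi_a$. For (1), take an NFA for $\Psi(R)$ and replace each $a$-transition by a copy of an NFA for $\Psi_a(R)$. The result has polynomially many states.

For (2), let $w\in\Phi(R)$ have length at most $\ell$. Write $w=x_1\cdots x_m$, where $a_1\cdots a_m\in\Psi(R)$ and $x_i\in\Psi_{a_i}(R)$, with $m$ as small as possible. Fix an accepting run on $a_1\cdots a_m$. For $0\le i\le m$, record the length of $x_1\cdots x_i$ together with a state that the run visits after reading exactly $i$ letters. These $m+1$ pairs are distinct. Otherwise we could remove a loop all of whose words $x_i$ are empty, contradicting the minimality of $m$. Hence $m+1\le p_0(s)(\ell+1)$.

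If $L$ and $R$ agree up to $p_0(s)^2(\ell+1)$, the induction hypothesis now gives $a_1\cdots a_m\in\Psi(L)$ and $x_i\in\Psi_{a_i}(L)$ for every $i$. Therefore $w\in\Phi(L)$. ∎

**Definition 6.3.** A language $K$ is *$k$-stable* if there are regular languages $K_n$, indexed by the even numbers $n\ge2$, such that:

- **(S1)** for some polynomial $p$, each $K_n$ has a deterministic automaton with at most $2^{p(t_n)}$ states;
- **(S2)** for every polynomial $q$ and all sufficiently large even $n$, the languages $K$ and $K_n$ agree up to $2^{q(t_n)}$;
- **(S3)** $K_n=K_{n-2}$ for every even $n\ge4$ outside $I_k$.

**Lemma 6.4.** *If $K\le_{tt}H$ for some $H\in\mathcal H(L_k)$, then $K$ is $k$-stable.*

**Proof.** We first show that $H$ is $k$-stable. Write $H=\Phi(L_k)$. For even $n\ge2$, put
$$E_n=A^*\setminus\{w_m\mid m\in I_k,\ m\le n\},\qquad H_n=\Phi(E_n).$$

All words excluded from $E_n$ are prefixes of $w_n$. By (6.1), $E_n$ therefore has an automaton with at most $6t_n+2$ states. Let $p$ be the polynomial that Lemma 6.2 provides for $\Phi$. Lemma 6.2(1) and the subset construction give (S1).

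We have $L_k\subseteq E_n$. Every word of $E_n\setminus L_k$ is some $w_m$ with $m\ge n+2$, so its length is at least $t_{n+2}=2^{2^{t_n}}$. For a fixed polynomial $q$ and all sufficiently large $n$,
$$p(6t_n+2)\,\bigl(2^{q(t_n)}+1\bigr)<2^{2^{t_n}}.$$
Thus Lemma 6.2(2) gives (S2).

If $n\notin I_k$, then $E_n=E_{n-2}$, because the odd number $n-1$ is not in $I_k$ either. This gives (S3).

Now let $K=M^H$, and put $K_n=M^{H_n}$. Condition (S3) is inherited. A deterministic automaton for $K_n$ runs $M$ and feeds its output to a deterministic automaton for $H_n$. The pair of states reached determines the answers to all queries. So the number of states grows only by a constant factor, and (S1) holds. On inputs of length at most $\ell$, all queries have length at most $C(\ell+1)$, where $C$ depends only on $M$. Hence (S2) for $K$ follows from (S2) for $H$, applied to a larger polynomial. ∎

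### 6.3 Proof of Theorem 2.4

By Lemmas 6.1 and 6.4, it remains to show that a language $K$ which is both $k$-stable and $k'$-stable, with $k\ne k'$, is regular. Let $(K_n)$ and $(K'_n)$ be the two sequences of approximations.

By (S1), there is a polynomial $q$ such that the symmetric difference of $K_n$ and $K'_n$ has a deterministic automaton with at most $2^{q(t_n)}$ states. If this symmetric difference is nonempty, it contains a word of length less than $2^{q(t_n)}$. By (S2), for large $n$ both languages agree with $K$ up to that length. So there is an even number $n_0$ such that
$$K_n=K'_n\qquad\text{for all even } n\ge n_0 .$$

Let $n\ge n_0+2$ be even. The sets $I_k$ and $I_{k'}$ are disjoint, so $n$ lies outside at least one of them. If $n\notin I_k$, then $K_n=K_{n-2}$ by (S3). If $n\notin I_{k'}$, then
$$K_n=K'_n=K'_{n-2}=K_{n-2}.$$
Hence $K_n=K_{n_0}$ for all even $n\ge n_0$. By (S2), the language $K$ agrees with $K_{n_0}$ up to arbitrarily large lengths. Therefore $K=K_{n_0}$, which is regular.

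Taking $K=H=H'$ shows that $\mathcal H(L_k)\cap\mathcal H(L_{k'})=\mathrm{Reg}$. ∎

## 7 Concluding Remarks

We have found two reasons why context-free languages can lack a common non-regular image. They may exhibit different patterns, or they may depart from regularity at widely separated lengths. The first reason already separates three deterministic languages. The second separates infinitely many languages that all exhibit the same pattern.

Several questions remain. Our infinite family lies in $\mathcal T(S_{\ne})$, and we do not know whether $\mathcal T(S_>)$ contains even two independent languages. We also do not know whether Theorem 2.3 extends from deterministic to unambiguous context-free languages. Finally, Corollary 2.5 excludes a finite basis for the non-regular context-free languages, but it leaves open whether some context-free language generates a minimal non-regular cone.
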